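\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\CK}{\mathit{CK}}
\newcommand{\HH}{\mathit{HH}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

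\begin{document}

\title[Chen--Khovanov and Ozsv\'ath--Szab\'o bimodules]{Chen--Khovanov tangle invariants and the Ozsv\'ath--Szab\'o bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Dowlin showed that the Ozsv\'ath--Szab\'o bimodules of a plat diagram admit a cube of resolutions which computes rational Khovanov homology once the diagram is closed. We extend this relationship to all tangles, over the integers, and establish it without closing the diagram. After adding variables and a quadratic curvature, each Ozsv\'ath--Szab\'o algebra $B(m,k)$ becomes derived equivalent to an $A_\infty$ deformation of a Chen--Khovanov ring. For every tangle, the cube of resolutions then gives a spectral sequence of bimodules from the Chen--Khovanov invariant to a curved Ozsv\'ath--Szab\'o invariant. We also determine the deformation. It is specified by two fourfold products, and it is trivial exactly when $k=0$ or $k\ge m-1$.
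\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology and knot Floer homology can both be computed by cutting a diagram into horizontal slices. In the first theory, a slice is assigned a complex of bimodules over Khovanov's arc rings \cite{Kh}, or over the platform rings of Chen--Khovanov \cite{CK} and Stroppel \cite{Str}. In the second, it is assigned a $DA$ bimodule over the algebras of Ozsv\'ath and Szab\'o \cite{OS,OS2}. For knots, the two theories are related by Dowlin's spectral sequence \cite{Dow}.

Alishahi and Dowlin gave a local relationship in \cite{AD}. Over $\mathbb Q$, they identify the Ozsv\'ath--Szab\'o bimodule of a slice of a plat diagram with the filtered bimodule that \cite{AD18} assigns to its mirror. However, Khovanov homology only appears after the diagram is closed and tensored with a Koszul complex involving all of the maxima and minima. The filtered bimodules are not compared with bimodules over arc rings, and they are not tangle invariants in the presence of maxima and minima. In this paper we make the comparison with Khovanov's theory itself, for arbitrary tangles and with $\Z$ coefficients.

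\subsection{The algebras}
Let $B(m,k)$ be the Ozsv\'ath--Szab\'o algebra with $m$ strands and $k$ occupied slots, truncated on the right as in \cite{AD}. It has central elements $U_1,\dots,U_m$. Set $\B(m,k)=B(m,k)[V_1,\dots,V_k]$ and
\[
\omega=\sum_{i<j}U_iU_j-\sum_{i,j}U_iV_j+\sum_{i\le j}V_iV_j .
\]
We consider type D structures over $\B(m,k)$ with curvature $\omega$. Let $\CK(m,k)$ denote the Chen--Khovanov ring $A^{k,m-k}$.

\begin{theorem}\label{thm:algebra}
For $0\le k\le m$ there is a finitely generated type D structure $P=\bigoplus_\lambda P_\lambda$, indexed by the $k$-element subsets of $\{1,\dots,m\}$, whose endomorphism dg algebra $\E(m,k)=\Mor(P,P)$ satisfies
\[
H_*(\E(m,k))\cong \CK(m,k)
\]
as graded rings. Up to homotopy equivalence, every finitely generated type D structure with curvature $\omega$ is obtained from the $P_\lambda$ by shifts and mapping cones.
\end{theorem}

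\subsection{Arbitrary tangles}
Let $T$ be a tangle diagram with $m$ bottom and $m'$ top endpoints, written as a product of crossings, maxima and minima. Choose $k,k'$ with $m-2k=m'-2k'$. We define a curved $(\B(m,k),\B(m',k'))$-bimodule $\M(T)$ as a tensor product over the pieces of $T$. For a crossing we use the integral form of the mapping cone of Alishahi and Dowlin, which by \cite[Theorem 1.1]{AD} is rationally a model for the Ozsv\'ath--Szab\'o bimodule of the mirror crossing. For a maximum we use the Ozsv\'ath--Szab\'o bimodule tensored with one Koszul factor, and for a minimum we use its dual. Put
\[
C(T)=\Mor\bigl(P,\ \M(T)\otimes P'\bigr),
\]
where $P$ and $P'$ are given by Theorem \ref{thm:algebra} for $(m,k)$ and $(m',k')$. This is a dg bimodule over $\E(m',k')$ and $\E(m,k)$, filtered by height in the cube of resolutions.

\begin{theorem}\label{thm:tangle}
The following hold over $\Z$, up to overall grading shifts.
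\begin{enumerate}
\item For every tangle diagram $T$, the page $(E_1,d_1)$ of the spectral sequence of $C(T)$ is isomorphic, as a complex of bimodules, to the Chen--Khovanov complex $\CK(T)$.
\item The quasi-isomorphism type of the dg bimodule $C(T)$ is a tangle invariant, and composition of tangles corresponds to derived tensor product.
\end{enumerate}
\end{theorem}

Khovanov's arc ring bimodules are idempotent truncations of $\CK(T)$ for $m=2k$, so they are recovered as well. For a closed diagram, $E_2$ is integral Khovanov homology. The setting of \cite{AD} is the case of plat diagrams over $\mathbb Q$ (Remark \ref{rem:plat}).

\subsection{The higher products}
It is natural to ask whether $\E(m,k)$ is formal. The generators of $\CK(m,k)$ have degree $1$, while our differentials have degree $2$ and are odd for an auxiliary parity. We therefore call an $A_\infty$ structure on $\CK(m,k)$, over its idempotents, a \emph{deformation} if $\mu_2$ is the usual product, $\mu_j$ has degree $4-2j$, and $\mu_j=0$ for odd $j$. We use the signs of \cite{Kel}. The minimal model of $\E(m,k)$ is a deformation.

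In Section \ref{sec:higher} we write down two tensors $\zeta,\zeta'\in\CK(m,k)^{\otimes4}$ on which $\mu_4$ takes integer values. The first is defined when $k\ge1$ and $m-k\ge2$, and the second when $k\ge2$ and $m-k\ge1$.

\begin{theorem}\label{thm:products}
A deformation of $\CK(m,k)$ is determined up to isomorphism by those of the integers $\mu_4(\zeta)$, $\mu_4(\zeta')$ which are defined. For $\E(m,k)$ they are
\[
\mu_4(\zeta)=1,\qquad \mu_4(\zeta')=0 .
\]
In particular, $\E(m,k)$ is formal if and only if $k=0$ or $k\ge m-1$.
\end{theorem}

We also show that the Chen--Khovanov bimodules of a maximum and a minimum lift uniquely to these deformations (Lemma \ref{lem:rigid}). The crossing bimodules are cones of the resulting adjunction maps. In this sense the curved Ozsv\'ath--Szab\'o theory is determined by Khovanov's theory and the two integers above.

\begin{remark}
As in \cite{AD}, our statements concern algebraically defined bimodules, and minima are treated symmetrically with maxima. We do not address the comparison with holomorphic curve counts conjectured there.
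\end{remark}

\subsection{Related work}
Besides \cite{AD,AD18}, the closest result is due to Manion \cite{Man}. He obtains the Khovanov--Seidel algebra as a quotient of $B(m,1)$, compares the braid bimodules, and points out the difficulty of passing to other $k$. Lauda and Manion \cite{LM} show that the analogous quotients for general $k$ are Sartori's algebras rather than platform rings. Barmeier and Wang \cite{BW} study $A_\infty$ deformations of platform rings for a different grading, in which $\mu_j$ has degree $2-j$.

Our proofs borrow several ideas. The standard modules of $B(m,k)$ come from Lauda, Licata and Manion \cite{LLM}. The parity arguments are modeled on those for Soergel modules and parity sheaves \cite{JMW}. We fix signs using the deformations of Lee \cite{Lee} and Bar-Natan \cite{BN}, in the spirit of Sano \cite{San}. The obstruction theory is that of Kadeishvili and Seidel--Thomas \cite{ST}, and the plan of comparing first the algebras and then the cups and caps follows Abouzaid and Smith \cite{AS}.

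\subsection{Organization}
Sections \ref{sec:OS} and \ref{sec:CK} describe the two kinds of bimodules. Section \ref{sec:standard} develops the standard objects used to compute with curved modules. In Section \ref{sec:compare} we prove Theorems \ref{thm:algebra} and \ref{thm:tangle}(1), and in Section \ref{sec:higher} we prove Theorems \ref{thm:products} and \ref{thm:tangle}(2).

\section{Background I: Curved Ozsv\'ath--Szab\'o bimodules}\label{sec:OS}

\subsection{The algebra $B(m,k)$}
Strands $1,\dots,m$ cut a line into slots $1,\dots,m+1$, with strand $i$ between slots $i$ and $i+1$. A \emph{state} $\x$ is a set of $k$ \emph{occupied} slots among $1,\dots,m$. We also write it as a word of length $m$, with $1$ for occupied and $0$ for empty. The remaining slots $\bar x_1<\dots<\bar x_{m-k+1}=m+1$ are its \emph{holes}. We write $\x\le\y$ if, for all $j$, the $j$th element of $\x$ is at most that of $\y$.

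Let $v_i^{\x}$ be the number of occupied slots to the right of strand $i$. A \emph{monomial} from $\x$ to $\y$ is given by a weight vector $w$ with $w_i-\frac12|v_i^{\x}-v_i^{\y}|\in\Z_{\ge0}$, and has degree $2\sum w_i$. Monomials multiply by adding weights. Let $c_{\x\y}$ be the monomial of least weight, and $I_{\x}=c_{\x\x}$. The element $U_i$ adds $1$ to $w_i$. The element $R_i$ (resp.\ $L_i$) is the sum of the $c_{\x\y}$ where $\y$ is obtained from $\x$ by replacing $i$ by $i+1$ (resp.\ $i+1$ by $i$).

The algebra $B=B(m,k)$ is the quotient of the $\Z$-span of the monomials in which
\begin{equation}\label{eq:B}
\begin{gathered}
I_{\x}BI_{\y}=\Z[U_1,\dots,U_m]/(p_1,\dots,p_{m-k})\cdot c_{\x\y},\qquad p_t=\prod_{i\in G_t}U_i,\\
G_t=G_t(\x,\y)=\{i:\max(\bar x_t,\bar y_t)\le i<\min(\bar x_{t+1},\bar y_{t+1})\}.
\end{gathered}
\end{equation}
This is the description by generating intervals in \cite[Proposition 3.7]{OS}. It holds over $\Z$ since the relations are monomial. An empty product is $1$. Exchanging $\x$ and $\y$ gives an anti-involution. We set $B(m,k)=0$ unless $0\le k\le m$.

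\subsection{Curved modules}
Let $\mathcal A$ be a graded ring of finite global dimension and $\omega$ a central element of degree $4$. By Lemma \ref{lem:cell}, this covers $B(m,k)$ and its polynomial extensions. A \emph{curved module} is a left module graded by degree and parity, with $\mathcal A$ even, together with an odd endomorphism $d$ of degree $2$ such that $d^2=\omega$. It is a \emph{type D structure} if the underlying module is projective. We write $q$ for the shift raising degrees by one, $\Pi$ for the parity shift, and $\Mor(X,Y)$ for the complex of module maps.

A curved module is \emph{acyclic} if it lies in the thick subcategory of the homotopy category generated by total modules of short exact sequences. Let $\D(\mathcal A,\omega)$ be the quotient by the acyclic modules. By \cite[\S3.6]{Pos}, acyclic modules are closed under direct sums, every curved module has a finite resolution by type D structures, and $\D(\mathcal A,\omega)$ is equivalent to the homotopy category of type D structures. We write $\Hom(X,Y)$ for the sum of its morphism groups over all degrees and parities. If $X$ is a type D structure, this is the homology of $\Mor(X,Y)$. Tensor products are applied to type D representatives.

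For central $u,v$ with $\deg u+\deg v=4$, let $\{u,v\}$ be the Koszul factorization with an even generator $1$ of degree $0$, an odd generator $\theta$, and $d\theta=u$, $d1=v\theta$. For entries of degree $2$ there are the usual changes of basis \cite{KR}:
\begin{equation}\label{eq:row}
\begin{gathered}
\{u,v\}\cong\{-u,-v\}\cong\Pi\{v,u\},\\
\{u_1,v_1\}\otimes\{u_2,v_2\}\cong\{u_1,v_1\mp v_2\}\otimes\{u_2\pm u_1,v_2\}.
\end{gathered}
\end{equation}
If $u$ acts injectively on $Q$, then the surjection
\begin{equation}\label{eq:kos}
Q\otimes\{u,v\}\longrightarrow Q/uQ
\end{equation}
is an isomorphism in $\D$, because its kernel is a shift of the contractible module $Q\otimes\{1,uv\}$. We need the following form of Kn\"orrer periodicity \cite{Kn}.

\begin{lemma}\label{lem:knorrer}
Let $u,v$ be new variables of degree $2$. Then $X\mapsto X[u,v]\otimes\{u,v\}$ is an equivalence $\D(\mathcal A,\omega)\to\D(\mathcal A[u,v],\omega+uv)$. Its inverse sends a type D structure $Y$ to $\Pi(Y/uY)$.
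\end{lemma}

\begin{proof}
The functor is fully faithful because $\Z\to\Mor_{\Z[u,v]}(\{u,v\},\{u,v\})$ is a homotopy equivalence. Given $Y$, regard $Y\otimes\{v,-u\}$ as a curved $\mathcal A$-module. Calling the new variables $u',v'$, its image is
\[
Y[u',v']\otimes\{u',v'\}\otimes\{v,-u\}\cong Y[u',v']\otimes\{u'-u,v'\}\otimes\{v-v',-u\},
\]
which is $Y$ by \eqref{eq:kos}. The last claim holds since $\{u,v\}/u\simeq\Pi\Z$.
\end{proof}

\subsection{The curvature}
\begin{convention}
Until Section \ref{sec:proofs}, we adjoin to $\B(m,k)$ a further variable $h$ of degree $2$, and all bimodules are $\Z[h]$-linear. The objects of the introduction are obtained by setting $h=0$.
\end{convention}

Define $\epsilon=\epsilon_{m,k}$ and $\omega=\omega_{m,k}$ by
\[
(1+ht)\prod_{i=1}^m(1+U_it)\prod_{j=1}^k(1+V_jt)^{-1}=1+\epsilon t+\omega t^2+\cdots,
\]
and put $\D(m,k)=\D(\B(m,k),\omega)$. Multiplying this series by $(1+Yt)/(1+Vt)$ has the effect
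\begin{equation}\label{eq:addone}
\omega\longmapsto\omega+(Y-V)(\epsilon-V).
\end{equation}
Similarly, if $\omega_{m-2,k-1}$ and $\epsilon_{m-2,k-1}$ are formed by omitting $U_i,U_{i+1},V_k$, then
\begin{equation}\label{eq:addtwo}
\omega_{m,k}=\omega_{m-2,k-1}+(U_i+U_{i+1}-V_k)(\epsilon_{m-2,k-1}-V_k)+U_iU_{i+1}.
\end{equation}

\subsection{The bimodules for a crossing}
Fix $1\le i<m$. Let $e\in B$ be the sum of the $I_{\x}$ with $i+1\in\x$, and put $B'=B(m-1,k-1)[s]$ with $\deg s=2$. We call strand $i$ of $B'$ \emph{thick}, write $\pi$ for its variable, and count its weight twice in the degree. Replacing the thick strand by two strands of the same weight, with an occupied slot between them, defines a map
\[
B'\to eBe,\qquad s\mapsto U_i+U_{i+1},\quad \pi\mapsto U_iU_{i+1}.
\]

\begin{lemma}\label{lem:basis}
This map is a well-defined injective ring homomorphism, and
\[
eB=B'e\oplus B'U_i\oplus B'L_i\oplus B'R_{i+1}.
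\]
Each summand is isomorphic to $B'I$, where $I$ is the left idempotent of its generator. Here $R_m=0$.
\end{lemma}

\begin{proof}
Put $\Sigma=\Z[s,\pi]$, so that $\Z[U_i,U_{i+1}]=\Sigma\oplus\Sigma U_i=\Sigma\oplus\Sigma U_{i+1}$. Let $i+1\in\x$. If also $i+1\in\y$, each $G_t(\x,\y)$ contains both of $i,i+1$ or neither. So \eqref{eq:B} gives the first claim and $eBe=B'\oplus B'U_i$.

Now let $\bar y_t=i+1$, and let $\y^-$ and $\y^+$ be obtained by moving this hole to $i$ and to $i+2$. We must show that
\[
I_{\x}B'I_{\y^-}\oplus I_{\x}B'I_{\y^+}\to I_{\x}BI_{\y},\qquad (b,b')\mapsto bL_i+b'R_{i+1}
\]
is bijective, where a summand is omitted if its state does not exist. Suppose $\bar x_t\le i$. The sets $G_j$ with $j\ne t$ are the same for $\y,\y^-,\y^+$. If $\bar x_{t+1}\le i$, or if $\y^-$ does not exist, all terms vanish. Otherwise $p_t$ equals $gU_{i+1}$, $g\pi$, $g$ for $\y,\y^-,\y^+$ respectively. Here $g$ and the other $p_j$ do not involve $U_i,U_{i+1}$, and $g=1$ if $\y^+$ does not exist. In terms of \eqref{eq:B} the map is $(b,b')\mapsto b+b'U_{i+1}$. It is bijective because the ideal $(U_{i+1})$ equals $\pi\Sigma\oplus U_{i+1}\Sigma$. The case $\bar x_t\ge i+2$ is symmetric, with $p_{t-1}$ in place of $p_t$ and with $g=0$ if $t=1$.
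\end{proof}

Define $\partial:eBe\to B'$ by $\partial(b_0+b_1U_i)=b_1$. Under the pairing $eB\times Be\to B'$ given by $\partial(bb')$, the basis $(e,U_i,L_i,R_{i+1})$ is dual to the basis $(-U_{i+1},e,R_i,-L_{i+1})$ of $Be$. Consider
\[
\Ind=Be\otimes_{B'}-,\qquad \Res=eB\otimes_B- .
\]
These functors are exact and preserve projectives. The right adjoint of $\Ind$ is $\Res$, and by the pairing, the right adjoint of $\Res$ is $q^{-2}\Ind$. Since $\omega$ is symmetric in $U_i,U_{i+1}$, they pass to functors between $\D(m,k)$ and $\D'=\D(B'[h,V_1,\dots,V_k],\omega)$.

Let $\M(\mathsf X_i)=q^{-1}Be\otimes_{B'}eB$, with $h$ and the $V_j$ adjoined. Let $d^-:\M(\mathsf X_i)\to\B$ be multiplication, which is the counit of the first adjunction. Let $d^+:\B\to\M(\mathsf X_i)$ be the unit of the second:
\begin{equation}\label{eq:dplus}
d^+(1)=e\otimes U_i-U_{i+1}\otimes e+R_i\otimes L_i-L_{i+1}\otimes R_{i+1}.
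\end{equation}
Both maps have degree $1$. Set
\[
\M(\sigma_i)=\bigl[\B\xrightarrow{d^+}q\Pi\,\M(\mathsf X_i)\bigr],\qquad
\M(\sigma_i^{-1})=\bigl[\M(\mathsf X_i)\xrightarrow{d^-}q\Pi\,\B\bigr].
\]
These are the bimodules of \cite[\S\S4.2--4.3]{AD}. Their generators are $N_+=e\otimes e$, $N_-=e\otimes U_i-U_{i+1}\otimes e$, $W=e\otimes L_i$, $E=e\otimes R_{i+1}$, $N_0=e$ and $S=1-e$.

\subsection{The bimodules for a maximum and a minimum}
Call a state $\x$ of $B(m-1,k-1)$ \emph{allowed} if merging slots $i$ and $i+1$ gives a state $\psi(\x)$ of $B(m-2,k-1)$. This means that the two slots are not both occupied, and that slot $i$ is empty if $i=m-1$. Let $f$ be the sum of the allowed idempotents, and put $\tau=f(R_i+L_i)f\in B(m-1,k-1)$. Then $\tau^2=\pi f$.

For a monomial $b\in B(m-2,k-1)$ from $\x$ to $\y$, let $\Phi(b)$ be the sum of the monomials from $\psi^{-1}(\x)$ to $\psi^{-1}(\y)$ with weight zero at the thick strand and the weight of $b$ elsewhere. Then $\Phi$ is a ring homomorphism to $fB(m-1,k-1)f$ whose image commutes with $\tau$. These are the structure relations of the Ozsv\'ath--Szab\'o bimodule for a maximum (\cite[\S8]{OS}, \cite[\S2.6]{AD}), which is $Bef$ with right action $\Phi$ and differential $b\mapsto b\tau$. For a fixed left idempotent, each side of such a relation is one monomial or zero, so the relations hold over $\Z$.

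Let $N=B'f$ with this right action and differential, where $B'I_{\x}$ has the parity of $v_i^{\x}$. By \eqref{eq:addtwo},
\[
\Theta=N[h,V_1,\dots,V_k]\otimes\{s-V_k,\ \epsilon_{m-2,k-1}-V_k\}
\]
defines a functor $\D(m-2,k-1)\to\D'$.

\begin{definition}
For a maximum $\wedge_i$ joining strands $i$ and $i+1$, let $\M(\wedge_i)=Be\otimes_{B'}\Theta$. For a minimum $\vee_i$, let $\M(\vee_i)$ be the total module of a finite resolution of $q^{-1}\Mor_{\B}(\M(\wedge_i),\B)$ by curved bimodules which are projective on the left. For a product $T$ of elementary pieces, ordered from bottom to top, $\M(T)$ is the tensor product of their bimodules.
\end{definition}

We abbreviate $\M(T)\otimes X$ to $\M(T)X$, or to $\wedge_iX$ and $\vee_iX$ for a single critical point. By construction, $q\,\vee_i$ is right adjoint to $\wedge_i$.

\begin{remark}\label{rem:plat}
For a plat diagram, let $s_j$ and $s_j+u_j$ be the sums of the two variables at the $j$th minimum and the $j$th maximum. Eliminating the $V_j$ by \eqref{eq:kos} leaves the cube complex of \cite{AD} tensored with $\bigotimes_j\{u_j,u_1+\dots+u_{j-1}-s_j\}$. Over $\mathbb Q$, changes of basis and the relation $\sum u_j=0$ turn the second entries into $-\frac12(2s_j+u_j)$. Up to constants, this is the Koszul complex $\K(D)$ of \cite{AD}.
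\end{remark}

\section{Background II: The Chen--Khovanov bimodules}\label{sec:CK}

\subsection{Arc rings}
Let $\V=q^{-1}\Z[h,z]/(z^2-hz)$ with $\deg z=2$. For a closed flat diagram $Z$, let $\V(Z)$ be the tensor product over $\Z[h]$ of one copy of $\V$ for each circle. A point $p\in Z$ gives a variable $z_p$. A saddle induces a map of degree $1$ which is linear over these variables. It sends $1$ to $1$ for a merge, and $1$ to $z_p+z_{p'}-h$ for a split, where $p,p'$ lie on the two new circles.

We draw crossingless matchings as products of maxima, and write $T^*$ for the reflection of a flat diagram $T$ in a horizontal line. Suppose $T$ has $2n$ bottom endpoints. Khovanov's complex \cite{Kh}, in Bar-Natan's deformation, is
\[
\bigoplus_{a,b}\ \bigoplus_v\ q^n\V(b^*T_va)
\]
with the usual shifts by cube height. Here $a,b$ are crossingless matchings, $T_v$ runs over the flat resolutions of $T$, and the edge maps are signed saddles. The $0$-resolution is the identity for $\sigma_i$ and is $\wedge_i\vee_i$ for $\sigma_i^{-1}$.

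The identity tangle gives the arc ring $H^n$. The arc ring of the top of $T$ acts on the left by changing $a$, and that of the bottom acts on the right by changing $b$. If $a\ne b$, some saddle on $b$ increases the number of circles of $b^*a$. Hence $H^n$ is generated by its idempotents, the $z_p$, and the \emph{saddle elements} $1\in\V(b^*a)$, where $a$ and $b$ differ by one saddle. The saddle elements act by saddle maps.

\subsection{Platforms}
Choose $l\ge k,k'$ and $r$ with $l-r=2k-m$. Let $T^+$ be $T$ with $l$ vertical strands added on the left and $r$ on the right. These two groups of strands are the \emph{platforms}. The complex $\CK(T)$ is obtained from Khovanov's complex of $T^+$ as follows. Set $h=0$, and keep only the matchings having no arc with both ends on one platform. Replace $\V(Z)$ by zero if some circle of $Z$ contains two strands of one platform. Otherwise, set $z=0$ on each circle which meets a platform. The identity tangle gives the ring $\CK(m,k)$. Increasing $l$ and $r$ only adds outer circles on which $z=0$, so the result does not depend on them. We will use the following facts.

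\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \cite{CK} Up to shifts, the homotopy type of $\CK(T)$ is a tangle invariant. Composition of flat tangles corresponds to tensor product.
\item \cite{BS} Over any field, $\CK(m,k)$ is Koszul, the bimodules of flat tangles are projective on each side, and the functor of $\wedge_i$ has as right adjoint $q$ times the functor of $\vee_i$.
\item \cite{Bra,Str} Finite-dimensional modules over $\CK(m,k)\otimes\mathbb C$ are equivalent to Schubert-constructible perverse sheaves on the Grassmannian $Gr(k,m)$.
\end{enumerate}
\end{theorem}

\section{Standard objects}\label{sec:standard}

\subsection{Standard modules and stalks}
Given a state $S$, call the strands $\bar S_1,\dots,\bar S_{m-k}$ its \emph{walls}, and put $R_S=\Z[U_i:i\in S]$. The walls divide the slots into $m-k+1$ chambers. Write $\x\sim S$ if each chamber contains exactly one hole of $\x$, that is, if $\bar x_t\le\bar S_t<\bar x_{t+1}$ for all $t\le m-k$. Then $S\sim S$, and $\x\sim S$ implies $\x\ge S$.

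For $\x,\y\sim S$ we have
\[
c_{\x S}c_{S\y}=\prod_t\ \prod_{i\in G_t,\ i<\bar S_t}U_i\cdot c_{\x\y}.
\]
It follows from \eqref{eq:B} that the nonzero monomials of $B$ are exactly the products
\begin{equation}\label{eq:cell}
b=c_{\x S}\,\mu\,c_{S\y},\qquad \x,\y\sim S,\quad \mu\text{ a monomial of }R_S .
\end{equation}
The expression is unique, since $\bar S_t$ must be the first $i\in G_t$ for which $U_i$ does not divide $b/c_{\x\y}$. Write $S=S(b)$.

The weight of $b$ vanishes on the walls of $S(b)$. So if $b$ factors through a state $S'$, then $S'\sim S(b)$, and $S(b)\le S'$. Therefore, for a downward closed set $\Gamma$ of states, the ideal generated by the $I_S$ with $S\in\Gamma$ is spanned by the $b$ with $S(b)\in\Gamma$.

Let $\Delta_S$ be the quotient of $BI_S$ by the monomials $b$ with $S(b)\neq S$. It is free over $R_S$ on the $c_{\x S}$ with $\x\sim S$. Monomials with nonzero weight on a wall act on it by zero, and the others act by adding weights. Let $\Delta_S^r$ be the corresponding right module. The next lemma is the affine quasi-hereditary structure of \cite{LLM}.

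\begin{lemma}\label{lem:cell}
Any total order refining the order on states gives an increasing filtration of $B$ by ideals with quotients $\Delta_S\otimes_{R_S}\Delta^r_S$. The groups $\Ext_B^*(\Delta_S,\Delta_S)$ and $\Tor^B_*(\Delta_S^r,\Delta_S)$ equal $R_S$, in homological degree zero, and $\Tor^B_*(\Delta_{S'}^r,\Delta_S)=0$ for $S'\ne S$. The ring $B$ has finite global dimension.
\end{lemma}

\begin{proof}
The filtration follows from \eqref{eq:cell}. It shows that the kernel of $BI_S\to\Delta_S$ is filtered by shifts of modules $\Delta_{\x}$ with $\x<S$. By induction, $\Delta_S$ has a finite projective resolution consisting of $BI_S$ in degree zero and of modules $BI_{\x}$ with $\x<S$. Now $I_{\x}\Delta_{S'}$ and $\Delta^r_{S'}I_{\x}$ vanish unless $\x\ge S'$. This gives the claims for $S'=S$ and for $S'\not\le S$, and the anti-involution gives the remaining case. Finally, any module $Y$ is an iterated extension of the complexes $\Delta_S\otimes_{R_S}(\Delta_S^r\otimes^L_BY)$. Their projective dimensions are bounded independently of $Y$.
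\end{proof}

Let $X$ be a type D structure over a polynomial extension of $B$, whose curvature is a polynomial in the $U_i$ and the new variables. Its \emph{stalk} at $S$ is $X_S=\Delta_S^r\otimes_BX$, a type D structure over the same extension of $R_S$. By Lemma \ref{lem:cell},
\begin{equation}\label{eq:filt}
X\text{ has a finite filtration with quotients }\Delta_S\otimes_{R_S}X_S .
\end{equation}
The functor $Q\mapsto\Delta_S\otimes_{R_S}Q$ is fully faithful on the categories $\D$, and the only nonzero stalk of $\Delta_S\otimes Q$ is $Q$, at $S$. To see this, take $Q$ of type D, resolve $\Delta_S\otimes Q$ by type D structures, and use the vanishing of the higher $\Ext$ and $\Tor$ groups.

\subsection{Removing a thick strand}
\begin{theorem}\label{thm:theta}
The functor $\Theta:\D(m-2,k-1)\to\D'$ is an equivalence. Every object of $\D'$ has zero stalk at each state $S$ containing $i$. For $i\notin S$ and $j=v_i^S$,
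\begin{equation}\label{eq:stalk}
(\Theta X)_S=\Pi^{j}X_{\psi(S)}[s,V_k]\otimes\{s-V_k,\ \epsilon_{m-2,k-1}-V_k\}.
\end{equation}
\end{theorem}

\begin{proof}
The Koszul factor is an equivalence by Lemma \ref{lem:knorrer}, so it suffices to study $N\otimes-$. Write $B_0=B(m-2,k-1)$ and $B_1=B(m-1,k-1)$, and suppress the extra variables.

Suppose $i\in S$. Then $\pi$ is a variable of $R_S$, and $\partial\omega/\partial\pi=1$ by \eqref{eq:addtwo}. Differentiating $d^2=\omega$, using any connection, shows that every stalk at $S$ is contractible. Moreover, the allowed states $\x\sim S$ have exactly one of the slots $i,i+1$ empty, and they are paired off by moving this hole across the thick strand. So $(f\Delta_S,\tau)$ is a sum of shifts of $\{1,\pi\}$, and is contractible over $R_S$.

Suppose $i\notin S$, so that the thick strand is a wall. Then $\tau$ acts by zero on $\Delta_S$. The map $\psi$ merges the two chambers next to this wall and deletes a hole adjacent to it. It is therefore a bijection from the allowed $\x\sim S$ to the states $\y\sim\psi(S)$. It preserves weights away from the thick strand, so $f\Delta_S\cong\Delta_{\psi(S)}$ as $B_0$-modules. The same holds for right modules, which proves \eqref{eq:stalk}.

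Consider the complex $\Mor(N,N)=fB_1f$, whose differential is the graded commutator with $\tau$. It is filtered with quotients $f\Delta_S\otimes_{R_S}\Delta_S^rf$, and those with $i\in S$ are contractible. The states with $i\notin S$ correspond under $\psi$ to all states of $B_0$, with the same order, and such an $S$ is the largest preimage of $\psi(S)$. Thus $\Phi:B_0\to fB_1f$ is filtered, and it maps the quotients for $B_0$ isomorphically to the quotients with $i\notin S$. Hence it is a quasi-isomorphism. Grading by twice the weight at the thick strand, we obtain an exact sequence of $B_0$-bimodules
\[
0\to B_0\to F^0\to F^1\to\cdots .
\]
It remains exact after tensoring with a type D structure $X$. The resulting total module is the increasing union of the total modules of its canonical truncations, which are acyclic. The union is the cokernel of an injective endomorphism of their direct sum, so it is acyclic too. Thus the unit $X\to\Mor(N,N\otimes X)$ is an isomorphism in $\D$, and $N\otimes-$ is fully faithful.

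For $i\notin S$, the image of $\Delta_{\psi(S)}\otimes\Pi^jQ$ has $Q$ as its only nonzero stalk. By \eqref{eq:filt} it is $\Delta_S\otimes Q$, and these objects generate $\D'$ under extensions. So the functor is essentially surjective.
\end{proof}

It follows that $\wedge_i=\Ind\Theta$ and $\vee_i\cong q^{-1}\Theta^{-1}\Res$. We obtain natural isomorphisms
\begin{gather}
\M(\mathsf X_i)X\cong\wedge_i\vee_iX,\qquad \vee_i\wedge_iX\cong q^{-1}X\oplus qX,\label{eq:circle}\\
\Hom(\wedge_iX,Y)\cong q\Hom(X,\vee_iY),\qquad \Hom(\vee_iY,X)\cong q^{-1}\Hom(Y,\wedge_iX).\label{eq:adj}
\end{gather}
The splitting in \eqref{eq:circle} comes from $eBe=B'\oplus B'U_i$. So the inclusion of the second summand is that of the first, multiplied by the variable $U_i$ on the new circle. From now on we use \eqref{eq:circle} to identify the vertices of the cube of $\M(T)$ with the functors $\M(T_v)$.

\subsection{Even objects}
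Let $S$ be a state of $B(m,k)$, and let $Y_1,\dots,Y_k$ be the variables of $R_S$ in some order. By \eqref{eq:addone}, the image of $\omega$ in $R_S[h,V_1,\dots,V_k]$ is $\sum u_jv_j$, where
\begin{equation}\label{eq:uv}
u_j=Y_j-V_j,\qquad v_j=h+u_1+\dots+u_{j-1}-V_j .
\end{equation}
Put $\K(Y_1,\dots,Y_k)=\bigotimes_j\{u_j,v_j\}$. Let $\K_S$ be this factorization for the increasing order, and let $\bD_S=\Delta_S\otimes_{R_S}\K_S$. The $u_j,v_j$ are polynomial generators over $\Z[h]$. So by Lemma \ref{lem:knorrer}, every stalk at $S$ is the tensor product of $\K_S$ with a complex of $\Z[h]$-modules, and
\[
\Hom(\bD_S,\bD_S)=\Hom(\K_S,\K_S)=\Z[h].
\]
The $u_j$ and $v_j$ are null-homotopic on $\K_S$. Hence $U_i$ acts on $\bD_S$ as $h$ if $i\in S$, and as $0$ otherwise.

\begin{lemma}\label{lem:swap}
Exchanging $Y_j$ and $Y_{j+1}$ changes $\K(Y_1,\dots,Y_k)$ by $\Pi$.
\end{lemma}

\begin{proof}
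By \eqref{eq:kos}, it has the same effect as exchanging $V_j$ and $V_{j+1}$. By \eqref{eq:row}, the product of factors $j$ and $j+1$ is
\[
\{Y_j-V_j,\ V_{j+1}-Y_j\}\otimes\{u_j+u_{j+1},\ v_{j+1}\}.
\]
Exchanging $V_j$ and $V_{j+1}$ changes the first factor here by $\Pi$, and fixes all other factors.
\end{proof}

\begin{definition}
An object of $\D(m,k)$ is \emph{even} if it is a finite iterated extension of objects $q^j\bD_S$. An even object $X$ is \emph{good} if, for every even $Y$, the module $\Hom(X,Y)$ is finitely generated and free over $\Z[h]$ and has even parity.
\end{definition}

Since $\Hom(\K_S,\K_S)$ has even parity, \eqref{eq:filt} shows that $X$ is even if and only if each $X_S$ is a finite sum of objects $q^j\K_S$. In that case $F_S(X)=\Hom(\K_S,X_S)$ is free over $\Z[h]$. The \emph{character} of $X$ is the formal sum $\sum_S\operatorname{rk}_qF_S(X)\,[S]$, where $\operatorname{rk}_q$ is the graded rank.

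\begin{lemma}\label{lem:char}
The functors $\wedge_i$ and $\vee_i$ preserve even objects and good objects. They act on characters, in positions $i$ and $i+1$, by
\[
\wedge_i:[\,]\mapsto q[10]+[01],\qquad
\vee_i:[10]\mapsto[\,],\quad[01]\mapsto q^{-1}[\,],\quad[00],[11]\mapsto0 .
\]
\end{lemma}

\begin{proof}
The basis of $\Delta_S$ gives the $B'$-module $e\Delta_S$ in terms of the letters of $S$ in positions $i,i+1$. For $00$ it is zero. For $11$ it is $\Delta_{S'}\otimes_{\Z[\pi]}\Z[U_i,U_{i+1}]$, where $S'$ has a single $1$ in their place. For $10$ and $01$ it is $q\Delta_{S'}[s]$ and $\Delta_{S'}[s]$, where $S'$ has a single $0$ in their place and $s$ acts as $U_i$ and $U_{i+1}$ respectively. The same holds for $\Delta^r_Se$.

In the first two cases, Theorem \ref{thm:theta} gives $(\wedge_iX)_S=0$ and $\vee_i\bD_S=0$. In the last two cases, $R_S$ has exactly $j=v_i^{S'}$ variables after $s$. So Lemma \ref{lem:swap} gives
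\[
\Pi^j\K_{\psi(S')}[s,V_k]\otimes\{s-V_k,\ \epsilon_{m-2,k-1}-V_k\}\cong\K_S .
\]
Together with \eqref{eq:stalk}, this computes $(\wedge_iX)_S$ for even $X$. It also shows that $\Res\bD_S$ is $q\Theta\bD_{\psi(S')}$ or $\Theta\bD_{\psi(S')}$ respectively. The claims on even objects and characters follow. The claim on good objects then follows from \eqref{eq:adj}.
\end{proof}

These operators on characters are the usual representation of flat tangles. They are invariant under planar isotopy, and a circle acts by $q+q^{-1}$.

\begin{lemma}\label{lem:local}
For even $X$ and $Y$, the map
\[
\Hom(X,Y)\to\bigoplus_S\Hom_{\Z[h]}(F_SX,F_SY)
\]
is an isomorphism after inverting $h$.
\end{lemma}

\begin{proof}
Each $F_S$ takes extensions of even objects to split exact sequences. By the five lemma we may assume $X=\bD_S$ and $Y=\bD_{S'}$. If $S=S'$, both sides are $\Z[h]$. Otherwise some $U_i$ acts as $h$ on $X$ and as $0$ on $Y$, so $h$ annihilates $\Hom(X,Y)$.
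\end{proof}

Thus, after inverting $h$ in the morphism groups, each even object is a direct sum of shifts of the $\bD_S$, and there are no morphisms between $\bD_S$ and $\bD_{S'}$ for $S\ne S'$.

\section{Comparing the two kinds of bimodules}\label{sec:compare}

We first recover the arc rings and their bimodules, and then pass to platforms.

\subsection{Flat diagrams}
An \emph{upper diagram} is a diagram with no top endpoints. A flat upper diagram $T$ with $2n$ endpoints gives an object $\M(T)\in\D(2n,n)$. It is good by Lemma \ref{lem:char}, because $\mathbf 1=\Z[h]\in\D(0,0)$ is good. Fix a presentation of each crossingless matching $a$ by maxima, and put $P_a=\M(a)$.

A \emph{point} $p$ of $T$ is a strand at one of the horizontal levels bounding its elementary pieces. It gives an endomorphism $U_p$ of $\M(T)$. Put $z_p=U_p$ if $p$ is in an odd position at its level, and $z_p=h-U_p$ otherwise. An orientation of $T$ labels each point by $1$ (up) or $0$ (down), and we let $S(o)$ be the word which an orientation $o$ gives on the boundary. By Lemmas \ref{lem:char} and \ref{lem:local} and induction, after inverting $h$ and ignoring degrees,
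\begin{equation}\label{eq:lee}
\M(T)\cong\bigoplus_{o}\bD_{S(o)},
\end{equation}
where $U_p$ acts on each summand as $h$ times the label of $p$. On each summand $z_p$ is $0$ or $h$, and is constant along components of $T$. Since $\M(T)$ is good, its endomorphism ring has no $h$-torsion. Hence, already before inverting $h$, we have $z_p^2=hz_p$, and $z_p$ depends only on the component of $p$.

\begin{lemma}\label{lem:flat}
Let $T$ be a flat upper diagram consisting of a matching $a$ and $c$ circles. Then $\M(T)\cong\V^{\otimes c}\otimes P_a$, compatibly with the $z_p$. For every matching $b$ there is an isomorphism of graded modules over the $z_p$,
\begin{equation}\label{eq:hom}
\Hom(P_b,\M(T))\cong q^n\V(b^*T),
\end{equation}
and it is unique up to sign.
\end{lemma}

\begin{proof}
First let $c=0$. By \eqref{eq:adj} and Lemma \ref{lem:char},
\[
\Hom(\M(T),\M(T))\cong q^n\Hom(\mathbf 1,\M(T^*T))
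\]
has graded rank $(1+q^2)^n$. So the degree zero endomorphisms of $\M(T)$, and likewise of $P_a$, are the integers. The two objects have the same character. Its largest state $S$ is the set of right endpoints of $a$, and has coefficient $1$. By \eqref{eq:filt}, both objects map to $\bD_S$ with even fiber. Since they are good, each of these maps lifts through the other. This gives degree zero maps in both directions which are isomorphisms on $F_S$. Their composites are therefore $\pm1$, and $\M(T)\cong P_a$.

For general $T$ we add one elementary piece at a time. If the new piece closes no circle, we apply the case $c=0$. If a minimum $\vee_i$ closes a circle, the case $c=0$ lets us write the previous matching object as $\wedge_iP_{a'}$, and we apply \eqref{eq:circle}. Finally, \eqref{eq:hom} follows from the first claim for $b^*T$, together with \eqref{eq:adj}. It is unique up to sign because $\V(b^*T)$ is generated by its lowest degree part $\Z$.
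\end{proof}

\subsection{The arc ring bimodules}
\begin{theorem}\label{thm:arc}
The signs in \eqref{eq:hom} can be chosen so that $\bigoplus_{a,b}\Hom(P_b,P_a)\cong H^n$ as rings, and so that for every diagram $T$ with even numbers of top and bottom endpoints, the cube complex $\bigoplus_{a,b,v}\Hom(P_b,\M(T_v)P_a)$ is isomorphic to Khovanov's complex of bimodules.
\end{theorem}

\begin{proof}
Write $\bD_\circ$ for $\bD_S$ with $S=1010\cdots10$. Invert $h$ and ignore degree shifts. For each maximum or minimum $t$, the object $\M(t)\bD_\circ$ has exactly one summand $\bD_\circ$. Fix a homogeneous inclusion of it and the corresponding projection. Composing these gives, for each flat upper diagram $T$, maps
\[
\mathrm{in}_T:\bD_\circ\to\M(T),\qquad \mathrm{pr}_T:\M(T)\to\bD_\circ,
\]
which split off the summand of \eqref{eq:lee} on which all $z_p$ equal $h$. For $g\in\Hom(P_b,\M(T))$, put
\[
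\nu(g)=\mathrm{pr}_T\circ g\circ\mathrm{in}_b\in\Z[h^{\pm1}].
\]
Then $\nu(z_pg)=h\nu(g)$, and $\nu$ is onto after inverting $h$. So $\nu$ takes the generator $1$ in \eqref{eq:hom} to $\pm h^j$ for some $j$. Choose the sign in \eqref{eq:hom} to make this $+h^j$.

We must identify three kinds of maps $\phi:\V(Z)\to\V(Z')$. They are the two actions of a saddle element $g$, and the maps induced by $d^\pm$. In each case $Z$ and $Z'$ differ by a saddle, and $\phi$ has the degree of the saddle map. Also, $\phi$ commutes with $z_p$ for a set of common points which meets every circle of $Z$ and of $Z'$. For a merge, $\phi(1)$ is then an integer. For a split, $\phi(1)$ is a linear form annihilated by $z_p-z_{p'}$, so it is a multiple of $z_p+z_{p'}-h$. Thus $\phi$ is an integer multiple of the saddle map. The saddle map takes $1$ to an element on which $\nu$ is a power of $h$, so the integer is the coefficient of the monomial $\nu(\phi(1))$.

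Each $P_a$ has only one summand $\bD_\circ$. So a saddle element $g:P_a\to P_{a'}$ satisfies
\[
g\circ\mathrm{in}_a=\nu(g)\,\mathrm{in}_{a'},\qquad \mathrm{pr}_{a'}\circ g=\nu(g)\,\mathrm{pr}_a .
\]
The second equation gives $\mathrm{pr}_{T_va'}\circ\M(T_v)(g)=\nu(g)\,\mathrm{pr}_{T_va}$. Hence both actions of $g$ multiply $\nu$ by $\nu(g)$, which is a power of $h$, and both are exactly the saddle map. Since the saddle elements and the $z_p$ generate the arc rings over their idempotents, this identifies the ring and bimodule structures.

At a crossing, $d^\pm$ is a natural transformation $\M(t)\to\M(t')$, where $t,t'$ are the identity and $\wedge_i\vee_i$ in some order. Its value on $\bD_\circ$ corresponds under adjunction to the identity of $\vee_i\bD_\circ$. Since $\vee_i\bD_\circ$ is a shift of $\bD_\circ$, this value generates its morphism group. Its component between the two summands $\bD_\circ$ is therefore $\kappa h^j$, where $\kappa=\pm1$ depends only on the crossing. By naturality, every edge map for this crossing multiplies $\nu$ by $\kappa h^j$, so it is $\kappa$ times the saddle map. Multiplying the vertex $v$ by the product of the signs $\kappa$ over its $1$-resolved crossings gives the required isomorphism.
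\end{proof}

\subsection{Passing to platforms}
Fix $(m,k)$ and $l,r\ge0$ with $l-r=2k-m$ and $4\mid r$. Put $n=k+r$. For a state $S$ of $B(m,k)$, let $S^+=0^lS1^r$, a state of $B(2n,n)$. The states not of this form are a downward closed set. Let $J$ be the ideal which they generate. By \eqref{eq:cell},
\[
B(2n,n)/J\cong B(m,k)[Y_1,\dots,Y_r],\qquad Y_j=U_{2n+1-j}.
\]
Define $\rho=\rho_{l,r}:\D(2n,n)\to\D(m,k)$ on type D structures by
\[
\rho(X)=X/(J,\ Y_1-V_1,\dots,Y_r-V_r)X,
\]
with $V_{r+1},\dots,V_{r+k}$ as the remaining variables. By \eqref{eq:addone} and Lemma \ref{lem:knorrer}, $\rho$ is the functor $X\mapsto X/JX$ followed by an equivalence. Since $4\mid r$, the parity shifts from Lemmas \ref{lem:knorrer} and \ref{lem:swap} are trivial. So $\rho$ preserves even objects, and $F_S\rho\cong F_{S^+}$.

\begin{lemma}\label{lem:rho}
\leavevmode
\begin{enumerate}
\item If $X$ is good and $Y$ is even, then $\rho:\Hom(X,Y)\to\Hom(\rho X,\rho Y)$ is onto, and its target is free over $\Z[h]$. Its kernel consists of the $g$ with $F_{S^+}(g)=0$ for all $S$.
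\item For $t=\wedge_i,\vee_i,\mathsf X_i$ there are natural isomorphisms $\rho\,\M(t^+)\cong\M(t)\rho$, compatible with $d^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $X$ and $Y$ of type D. Since $\Mor(X/JX,Y/JY)=\Mor(X,Y/JY)$, the map in question is $\Hom(X,Y)\to\Hom(X,Y/JY)$. Both $JY$ and $Y/JY$ are even by \eqref{eq:filt}. As $X$ is good, the connecting map vanishes by parity, and the target is free. The kernel is then given by Lemma \ref{lem:local}.

(2) Define $J'\subset B'$ and $\rho$ on $\D'$ in the same way. The bimodule $(B/J)e$ is the bimodule $Be$ of the smaller algebra with the $Y_j$ adjoined. The map $(B'/J')\otimes_{B'}eB\to e(B/J)$ is an isomorphism, since it matches the bases in Lemma \ref{lem:basis}. (When the crossing is next to the right platform, the last basis element is zero on both sides.) So $\rho$ commutes with $\Ind$ and $\Res$, compatibly with multiplication and with \eqref{eq:dplus}.

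Likewise, $f$, $\tau$ and $\Phi$ reduce modulo $J'$ to their counterparts for the smaller algebra. Next to the right platform, this is because the first platform slot is occupied, which forces the slot on the left of the thick strand to be empty in an allowed state. The parities agree since $r$ is even, and $\epsilon$ reduces to $\epsilon$. So $\rho$ commutes with $\Theta$, and hence with $\Theta^{-1}$.
\end{proof}

\begin{definition}
Given a state $\lambda$, match its letters as brackets, with $0$ opening and $1$ closing. The unmatched letters form a word $\lambda_{\min}=1\cdots10\cdots0$. Let $T_\lambda$ be a product of maxima creating the matched pairs, and set $P_\lambda=\M(T_\lambda)\bD_{\lambda_{\min}}$.
\end{definition}

This is a finitely generated type D structure, because $\Delta_S=BI_S$ for the least state $S$.

Suppose $l\ge k$. Matching the letters of $\lambda^+$ gives a crossingless matching $a(\lambda)$. These are exactly the matchings having no arc with both ends on one platform. Every arc of $a(\lambda_{\min})$ meets a platform, so $\rho P_{a(\lambda_{\min})}$ has character $[\lambda_{\min}]$ and is isomorphic to $\bD_{\lambda_{\min}}$. Since $a(\lambda)=T_\lambda^+a(\lambda_{\min})$, Lemmas \ref{lem:flat} and \ref{lem:rho} give
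\begin{equation}\label{eq:Plambda}
\rho P_{a(\lambda)}\cong P_\lambda .
\end{equation}

\subsection{The spectral sequence}\label{sec:proofs}
\begin{proof}[Proof of Theorems \ref{thm:algebra} and \ref{thm:tangle}(1)]
Take $l\ge k,k'$. By Theorem \ref{thm:arc}, Lemma \ref{lem:rho} and \eqref{eq:Plambda}, the complex of bimodules $\bigoplus_v\Hom(P,\M(T_v)P')$ is a quotient of the part of Khovanov's complex of $T^+$ involving the matchings $a(\lambda)$. View elements of $\V(Z)$ as functions on the orientations of $Z$, by evaluating each $z_p$ at $0$ or $h$. By \eqref{eq:lee} and Lemma \ref{lem:rho}(1), the kernel on $\V(Z)$ consists of the functions vanishing at all orientations which point down on the left platform and up on the right platform.

An oriented circle crosses a horizontal line alternately up and down. So if a circle contains two strands of one platform, there is no such orientation, and the kernel is all of $\V(Z)$. Otherwise, each circle meeting a platform has exactly one admissible orientation, because its first and last intersections with the line have opposite directions. The kernel is then generated by one element $z$ or $z-h$ for each such circle.

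Now set $h=0$. This commutes with taking homology at each vertex of the cube, since the vertex complexes and their homologies have no $h$-torsion. The quotient just described becomes $\CK(T)$, and for the identity tangle it becomes the ring $\CK(m,k)$.

We check that the ring isomorphism can be taken independent of the platform sizes, so that one choice serves for all $T$. We have $\rho_{l+4,r+4}=\rho_{l,r}\rho_{4,4}$. If $\hat a$ is $a$ with four outer arcs added, then $\rho_{4,4}P_{\hat a}\cong P_a$. The surjection $\Hom(P_{\hat b},P_{\hat a})\to\Hom(P_b,P_a)$ is linear over the $z_p$ and sends $1$ to some $\kappa_{ab}=\pm1$. Products of these generators are nonzero over $\Z[h]$, as $\nu$ shows, so $\kappa_{ab}\kappa_{bc}=\kappa_{ac}$. Changing the isomorphisms $\rho_{4,4}P_{\hat a}\cong P_a$ by signs therefore makes all $\kappa_{ab}=1$, as required.

It remains to prove generation, with $h=0$. Let $X$ be a finitely generated type D structure. The group $\Hom(\K_S,X_S)$ is finitely generated over $\Z[u_j,v_j]$ and annihilated by the $u_j,v_j$, so it is a finitely generated abelian group. By Lemma \ref{lem:knorrer}, $X_S$ is built from $\K_S$ by finitely many shifts and cones. So $X$ is built from the $\bD_S$ by \eqref{eq:filt}. By Lemma \ref{lem:char}, $P_\lambda$ is an extension of $\bD_\lambda$ by shifts of objects $\bD_S$ with $S<\lambda$. By induction, every $\bD_S$ is built from the $P_\lambda$.
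\end{proof}

\section{Higher products and invariance}\label{sec:higher}

In this section $h=0$. Write $A=\CK(m,k)$, with degree zero part $A_0=\bigoplus_\lambda\Z e_\lambda$, and let $L_\lambda=\Z e_\lambda$ be the corresponding $A$-modules. The complex $\E(m,k)$ and its homology are free abelian, so it has a minimal model on $A$. Since $A$ has even parity, this model is a deformation.

\subsection{Classifying the deformations}
Let $\HH^j(A)_t$ denote the Hochschild cohomology, relative to $A_0$, of cochains with $j$ inputs and degree $t$.

\begin{lemma}\label{lem:HH}
Over $\Z$ or any field, $\HH^j(A)_t=0$ for $t<-j$. The natural map $\HH^j(A)_{-j}\to\bigoplus_\lambda\Ext^j_A(L_\lambda,L_\lambda)$ is injective, and its target is free.
\end{lemma}

\begin{proof}
By Koszulity over all fields, the bar complex shows that $\Tor_j^A(A_0,A_0)$ is free and lies in degree $j$. Filter the coefficient bimodule $A$ by degree. The quotient in degree $i\ge0$ is a bimodule on which $A$ acts through $A_0$, so it contributes to $\HH^j$ only in degree $i-j$. The contribution for $i=0$ is $\bigoplus_\lambda\Ext_A^j(L_\lambda,L_\lambda)$.
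\end{proof}

Consider those of the following states which exist:
\[
\lambda_0=1^k0\cdots0,\quad \lambda_1=1^{k-1}010\cdots0,\quad \lambda_2=1^{k-1}0010\cdots0,\quad \lambda_2'=1^{k-2}0110\cdots0 .
\]
Let $P_0,P_1,P_2,P_2'$ be the corresponding objects. Let $\alpha:P_0\to P_1$, $\beta:P_1\to P_2$ and $\gamma:P_1\to P_2'$ be the saddle elements of $A$, and $\alpha^*,\beta^*,\gamma^*$ their reverses. By the definition of $A$,
\[
\alpha^*\alpha=\beta\alpha=\alpha^*\beta^*=\gamma\alpha=\alpha^*\gamma^*=0,\qquad \alpha\alpha^*=\beta^*\beta=\gamma^*\gamma .
\]
Hence the tensors
\[
\zeta=\alpha^*\otimes(\alpha\otimes\alpha^*-\beta^*\otimes\beta)\otimes\alpha,\qquad
\zeta'=\alpha^*\otimes(\alpha\otimes\alpha^*-\gamma^*\otimes\gamma)\otimes\alpha
\]
are killed by multiplying any two adjacent factors. A cochain of degree $-4$ takes them to $\Z e_{\lambda_0}=\Z$.

\begin{lemma}\label{lem:classify}
Two deformations with the same values of $\mu_4$ on those of $\zeta,\zeta'$ which are defined are isomorphic. If one of these values is nonzero, the deformation is nontrivial.
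\end{lemma}

\begin{proof}
If two deformations agree below arity $j$, the difference of their products $\mu_j$ is a Hochschild cocycle of degree $4-2j$. If it is a coboundary, an $A_\infty$ isomorphism removes it without changing the lower products. For $j>4$ it is always a coboundary, by Lemma \ref{lem:HH}. So a deformation is determined by $[\mu_4]\in\HH^4(A)_{-4}$, and this class vanishes for a trivial deformation. Coboundaries of degree $-4$ vanish on $\zeta$ and $\zeta'$. It remains to show that a class $c$ vanishing on $\zeta$ and $\zeta'$ is zero. By Lemma \ref{lem:HH}, it suffices to show that its images $c_\lambda\in\Ext^4(L_\lambda,L_\lambda)$ vanish over $\mathbb C$.

We use Theorem \ref{thm:known}(3) and two results of \cite[\S\S3.3--3.4]{BGS}. First, $\Ext$ groups of Schubert-constructible perverse sheaves agree with those in the derived category of sheaves. Second, for a simple object $L$, the algebra $\Ext^*(L,L)$ acts faithfully on the hypercohomology of $L$.

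The projective cover of the shifted constant sheaf is the extension by zero from the open cell, whose endomorphisms are scalars. The only state with $e_\lambda Ae_\lambda$ of rank one is $\lambda_0$. So $L_{\lambda_0}$ is the shifted constant sheaf, and $\Ext^4(L_{\lambda_0},L_{\lambda_0})=H^4(Gr(k,m))$. The dimension of this space is the number of partitions of $2$ in a $k\times(m-k)$ box, which is the number of $\zeta,\zeta'$ that are defined. These tensors are linearly independent cycles in the reduced bar complex, in a bidegree with no boundaries. So they form a basis of the dual space, and $c_{\lambda_0}=0$.

The image of a Hochschild class in $\Ext^*_A(A_0,A_0)$ is graded central. Hence each $c_\lambda$ acts by zero on $\Ext^*(L_{\lambda_0},L_\lambda)$, which is the hypercohomology of $L_\lambda$. By faithfulness, $c_\lambda=0$.
\end{proof}

\subsection{The two fourfold products}
\begin{lemma}\label{lem:one}
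For $\E(m,k)$ we have $\mu_4(\zeta)=1$.
\end{lemma}

\begin{proof}
Put $y=U_k+\dots+U_m$. Unwinding the definitions,
\[
P_t=\B I_{\lambda_t}\otimes\K(U_1,\dots,U_{k-1},y)\qquad(t=0,1,2).
\]
The differential is $\sum_j(u_j\theta_j^*+v_j\theta_j)$, where $\theta_j$ and $\theta_j^*$ are exterior multiplication and contraction. The morphism complexes between these objects vanish in negative degrees.

Let $(f_j)$ be an $A_\infty$ quasi-isomorphism from the minimal model to $\E(m,k)$. Since $f_j$ has degree $2-2j$, both $f_3$ and $f_4$ vanish on strings of $\alpha,\alpha^*,\beta,\beta^*$. There are no boundaries in degree $1$. So, up to sign, $f_1$ takes these four elements to right multiplication by $R_k,L_k,R_{k+1},L_{k+1}$, which are primitive cycles. Thus $f_1(\beta)f_1(\alpha)=0$ and $f_1(\alpha^*)f_1(\alpha)=\pm y$.

By \eqref{eq:uv}, $y=u_1+\dots+u_k-v_k$. This is the boundary of
\[
\xi=\theta_1+\dots+\theta_k-\theta_k^*,\qquad\text{and}\qquad \xi^2=-1 .
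\]
An odd cycle of degree zero is a boundary, and so it is zero. Therefore $f_2(\beta,\alpha)=0$ and $f_2(\alpha^*,\alpha)=\mp\xi$. Evaluated on $\zeta$, the relation for $(f_j)$ with four inputs reduces to
\[
f_1\mu_4(\zeta)=-f_2(\alpha^*,\alpha)^2=1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zero}
For $\E(m,k)$ we have $\mu_4(\zeta')=0$.
\end{lemma}

\begin{proof}
The objects $P_0,P_1,P_2'$ involve only states contained in $\{1,\dots,k+1\}$. By \eqref{eq:B}, the dg category which they span is the same as for $m=k+1$. So assume $m=k+1$.

Let $\y=01\cdots1$ and $Y=BI_{\y}$, with each $V_j$ acting as $U_j$. Then $\omega$ acts by zero, so $Y$ is a curved module with $d=0$. Up to a shift, $I_{\lambda_0}Y=R_{\lambda_0}$, which is $\K_{\lambda_0}$ by \eqref{eq:kos}. Hence $\Hom(P_0,Y)$ is free of rank one, with generator $\eta$ say.

For $1\le i\le k$, let $Q=B'I_{\y}[V_i]$. Let $V_j$ act on it as $U_j$ for $j\ne i,i+1$, and let $V_{i+1}$ act as $s-V_i$ if $i<k$. Then $\omega$ acts as the monic polynomial $V_i^2-sV_i+\pi$, and Lemma \ref{lem:basis} gives $\Res Y=Q/\omega Q$. By \eqref{eq:kos}, this is isomorphic to the contractible module $Q\otimes\{\omega,1\}$. Since $P_1$ and $P_2'$ are in the images of functors $\Ind$, we get $\Hom(P_1,Y)=\Hom(P_2',Y)=0$.

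Thus $\Z\eta$ is a minimal $A_\infty$ module over the part of the minimal model given by these three objects. Consider its structure relation on $\eta\otimes\zeta'$. The operations on $\eta$ with one or three inputs of degree $1$ vanish by degree, and the one with two inputs vanishes by parity. The terms which multiply adjacent factors of $\zeta'$ vanish as well. The relation therefore reads $\eta\cdot\mu_4(\zeta')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
Combine Lemmas \ref{lem:classify}, \ref{lem:one} and \ref{lem:zero}. The deformation is trivial exactly when $\zeta$ is not defined.
\end{proof}

\subsection{Invariance}
\begin{lemma}\label{lem:rigid}
Let $T_0$ be a flat tangle with no circles. Any dg bimodule whose homology is the graded bimodule $\CK(T_0)$, in even parity, is quasi-isomorphic to $C(T_0)$.
\end{lemma}

\begin{proof}
Put $M=\CK(T_0)$. We first show that the bimodule group $\Ext^j(M,M)_t$ vanishes for $t<-j$. It is computed by a complex of finitely generated free abelian groups, so it suffices to work over every field. Draw $T_0$ with all of its minima above all of its maxima. Let $g$ be the number of critical points, and let $A''$ be the ring of the narrowest level. By Theorem \ref{thm:known}(1) and (2), adjunction moves each critical point from the first argument to the second, where it creates a circle and a shift by $q$. Hence
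\[
\Ext^*(M,M)\cong(1+q^2)^g\,\HH^*(A''),
\]
and Lemma \ref{lem:HH} gives the vanishing.

Now transfer both dg bimodules to minimal $A_\infty$ module structures on $M$, over a minimal model of $\E(m',k')\otimes\E(m,k)^{\mathrm{op}}$. The operation with $j$ algebra inputs has degree $2-2j$, and it vanishes for $j=2$ by parity. If the two structures first differ at $j\ge3$, the difference is a cocycle for $\Ext^j(M,M)_{2-2j}$. This group is zero, so an $A_\infty$ isomorphism removes the difference without changing the lower operations. Induction on $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangle}(2)]
Let $T=T_1T_2$, and let $P,P',P''$ be the generators at the bottom, middle and top. Put $\E'=\Mor(P',P')$. The composition map
\[
\Mor(P',Y)\otimes^L_{\E'}C(T_1)\to\Mor(P,\M(T_1)Y)
\]
is a quasi-isomorphism for $Y=P'_\lambda$, and hence for every $Y$ built from these by shifts and cones. This includes $Y=\M(T_2)P''$, whose cube vertices are shifts of even objects. So $C(T_1T_2)\simeq C(T_2)\otimes^L_{\E'}C(T_1)$.

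Next, suppose that a diagram $T$ is isotopic to a flat tangle $T_0$ with no circles. By part (1) and Theorem \ref{thm:known}(1), the $E_2$ page of $C(T)$ is a shift of $\CK(T_0)$, concentrated in one cube height. So the homology of $C(T)$ is this bimodule, in one parity. By Lemma \ref{lem:rigid}, $C(T)\simeq C(T_0)$ up to a shift.

Two diagrams of a tangle are related by exchanging distant elementary pieces, cancelling a maximum against a minimum, sliding a crossing past a critical point, and Reidemeister moves \cite{Tur}. The previous paragraph applies to the moves without crossings and to $\sigma_i^{\pm1}\sigma_i^{\mp1}$. In particular, the bimodules of braids are invertible. After composing both sides of any remaining move with a suitable braid, both become isotopic to the same flat tangle with no circles. So each move preserves $C(T)$ up to a shift.
\end{proof}

\end{document}
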